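\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\eop}{\hspace*{\fill}$\square$\par}
\newcommand{\vv}{\vspace{0.3cm}}

\begin{document}
\title{An Elementary Proof of Barth's Theorem\\ on K3 Surfaces with Nine Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $K3$-surface with nine cusps (double points $A_2$) is the quotient of a
complex torus by a group of order three. This theorem of Barth is proved
here from Riemann--Roch and duality, for algebraic and non-algebraic surfaces
alike. The existence of the triple cover comes down to the fact that $9$ does
not divide $26\cdot 6$. The cover is a torus because it carries two closed
holomorphic $1$-forms which are independent at every point. Neither K\"ahler
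metrics nor the classification of surfaces are used.
\end{abstract}

\tableofcontents

\section{Introduction}

Sixteen disjoint smooth rational curves on a $K3$-surface always come from
the Kummer construction, by a theorem of Nikulin [N]. Barth [B] found the
counterpart for quotients of order three. This note gives a simpler proof of
his result.

\vv
{\bf Theorem} (Barth). {\em Suppose that a $K3$-surface $X$ contains nine
mutually disjoint pairs $E_i,E_i'$ of smooth rational curves with
$E_i.E_i'=1$. Let $X\to\bar X$ be the contraction of these pairs to cusps
$e_1,\dots,e_9$. Then:

a) For a suitable choice of $(a_i,a_i')\in\{(1,2),(2,1)\}$, the class of
$\sum_1^9(a_iE_i+a_i'E_i')$ lies in $3\cdot\Pic(X)$.

b) There are a complex torus $A$ and a cyclic triple cover $A\to\bar X$ with
branch locus $\{e_1,\dots,e_9\}$.}

\vv
The proof in [B] has a geometric and a combinatorial half. In the first, a
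triple cover is shown to be K\"ahler, by theorems of Siu, Blanchard and
Fujiki, and is then identified by the classification of surfaces. In the
second, the $3$-divisible combinations of the curves are viewed as a ternary
code, of dimension $\geq3$ and with nonzero words of length six or nine. A
word of length nine is found by examining how words overlap, and by building
from them the twelve lines of an affine plane and their parallel classes.

Katsura and Sch\"utt [KS1], working in positive characteristic, obtain the two
possible lengths from a result on root lattices [S]. For the word of length
nine they refer to Barth's construction. There is also an analytic approach
to torus covers, through Ricci-flat orbifold metrics [KT].

I keep Barth's code and his two statements about its dimension and lengths,
which are proved again below in a few lines each. The simplification is in
two places.
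\begin{itemize}
\item The structure of the code is not determined. Adding up the lengths of
$27$ words shows at once that one of them has length nine (section 4).
\item The torus is recognised directly (section 2). The automorphism of order
three forces $b_1\geq4$, and then Serre duality yields a frame of closed
$1$-forms. This replaces the three theorems on K\"ahler metrics as well as the
classification.
\end{itemize}

The tools themselves are known. The description of the code as a kernel is
taken from [BR]. The Riemann--Roch computation in lemma 4 is that of
[KS2, lemma 2.2]. Bounding the dimension of a code by isotropy is Beauville's
method for nodes [Be]. Summing lengths coordinate by coordinate is the
argument behind Plotkin's bound, and is familiar from the binary codes of
nodal surfaces. The comparison of $1$-forms with $H^1(\OO)$ in lemma 2 goes
back to Kodaira, see [BPV, IV.2].

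\vv
Conventions: Surfaces are compact, connected and complex, not necessarily
algebraic, and $\omega=e^{2\pi i/3}$. Besides basic topology and function
theory, the following textbook facts are used [BPV, chapters I, III, VIII].
\begin{itemize}
\item For a line bundle $M$ on a smooth surface with canonical bundle $K$ and
Euler number $e$, one has $\chi(M)=\frac12M.(M-K)+\frac1{12}(K^2+e)$
(Riemann--Roch). Integration pairs $H^i(M)$ perfectly with
$H^{2-i}(K\otimes M^{-1})$ (Serre duality).
\item A $K3$-surface $X$ has trivial canonical bundle, $h^1(\OO_X)=b_1(X)=0$
and $e(X)=24$. The lattice $L=H^2(X,\Z)$ is unimodular of rank $22$. Smooth
rational curves on $X$ have self-intersection $-2$.
\item A cusp has a neighbourhood $\Delta/\mu_3$, where $\Delta\subset\C^2$ is
a ball around $0$ and $\mu_3$ is generated by
$(x,y)\mapsto(\omega x,\omega^2y)$.
\end{itemize}

\section{The triple cover}

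In this section I assume a) and deduce b). Let $X^0\subset X$ be the
complement of the $18$ curves. It is also the smooth locus of $\bar X$.

\vv
{\bf Lemma 1.} {\em There is a cyclic triple cover $A\to\bar X$ with branch
locus $\{e_1,\dots,e_9\}$, where $A$ is a smooth surface with trivial canonical
bundle and $e(A)=0$.}

Proof. By a) there are a line bundle $M$ on $X$ and a section $s$ of
$M^{\otimes3}$ with divisor $\sum(a_iE_i+a_i'E_i')$. The cube roots of $s$ in
$M$ form an unbranched cyclic triple cover of $X^0$. Its monodromy around
$E_i$ is $\omega^{a_i}\neq1$, so it is connected over the punctured
neighbourhood $(\Delta\setminus0)/\mu_3$ of $e_i$. As $\Delta\setminus0$ is
simply connected, the only connected triple cover of this neighbourhood is
$\Delta\setminus0$ itself. Filling in the centres of the nine balls, we obtain
the smooth surface $A$. The covering group extends, since it acts on each
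ball as $\mu_3$.

A nowhere vanishing holomorphic $2$-form on $X$ pulls back to $A$ minus nine
points, and extends by Hartogs' theorem to a form $\sigma$ on $A$. A holomorphic
function of two variables has no isolated zeros, so $\sigma$ vanishes nowhere.
Finally $e(E_i\cup E_i')=3$, whence $e(A)=3\cdot(24-9\cdot3)+9=0$. \eop

\vv
{\bf Lemma 2.} {\em The surface $A$ is a complex torus.}

Proof. Topologically, $\bar X$ arises from $X$ by collapsing nine wedges of
two spheres, and the $18$ spheres are independent in $H_2(X,\R)$. So
$b_1(\bar X)=0$ and $b_2(\bar X)=4$. Now $H^*(\bar X,\R)$ is the part of
$H^*(A,\R)$ invariant under the covering group. Hence $b_2(A)\geq4$. Also, a
generator of this group of order three has no real eigenvalue on $H^1(A,\R)$,
so $b_1(A)$ is even. From
$$0=e(A)=2-2b_1(A)+b_2(A)\geq6-2b_1(A)$$
we conclude $b_1(A)\geq4$.

Riemann--Roch gives $\chi(\OO_A)=0$. As $h^0(\OO_A)=h^2(\OO_A)=1$, this means
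$h^1(\OO_A)=2$. The sheaf $d\OO_A=\OO_A/\C$ of closed holomorphic $1$-forms
fits into an exact sequence
$$H^0(d\OO_A)\to H^1(A,\C)\to H^1(\OO_A).$$
So $A$ carries two linearly independent closed holomorphic $1$-forms
$\alpha,\beta$.

The Dolbeault classes of $\bar\alpha,\bar\beta$ are independent too, hence a
basis of $H^1(\OO_A)$. Indeed, if a linear combination of these forms equals
$\bar\partial f$, then $\partial\bar\partial f=0$, and $f$ is constant by the
maximum principle. By Serre duality the pairing
$$(\varphi,\psi)\mapsto\int_A\varphi\wedge\psi\wedge\sigma$$
on $H^1(\OO_A)$ is nondegenerate. Therefore $\bar\alpha\wedge\bar\beta\neq0$.
So $\alpha\wedge\beta$ is a nonzero constant multiple of $\sigma$, and
$\alpha,\beta$ are independent at every point.

The holomorphic vector fields dual to $\alpha,\beta$ commute, because
$d\alpha=d\beta=0$. Their flows define an action of $\C^2$ on the compact
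surface $A$. All orbits are open, so there is only one. Thus $A=\C^2/\Gamma$
with $\Gamma$ discrete and cocompact. \eop

\section{The lattice modulo three}

It remains to prove a). Represent the elements of $\F_3$ by $0,\pm1$, and for
$q\in\F_3^9$ put
$$D_q:=\sum_{i=1}^9q_i(E_i-E_i').$$
The {\em code} $Q$ is the kernel of the linear map
$$\F_3^9\to L/3L,\qquad q\mapsto[D_q].$$
By the exponential sequence, $\Pic(X)$ is the kernel of a homomorphism from
$L$ to the torsion-free group $H^2(\OO_X)$. So for $q\in Q$ the class of $D_q$
even lies in $3\cdot\Pic(X)$.

\vv
{\bf Lemma 3.} {\em The code $Q$ has dimension at least three.}

Proof. The intersection form on $L/3L\simeq\F_3^{22}$ is nondegenerate. Let
$W\subset L/3L$ be the image of the map above. Since
$$(E_i-E_i').E_i=-3,\qquad(E_i-E_i').E_i'=3,$$
the space $W^\perp$ contains the classes of all $18$ curves, and in particular
$W$. The classes $E_1,\dots,E_9$ are independent modulo $W$, because they are
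orthogonal to $W$ and $E_i.E_j\equiv\delta_{ij}$ mod $3$. Hence
$$\dim W+9\leq\dim W^\perp=22-\dim W.$$
So $\dim W\leq6$ and $\dim Q=9-\dim W\geq3$. \eop

\section{The total length of the code}

The elements $q\in Q$ are called {\em words}. The {\em length} $|q|$ counts
the indices $i$ with $q_i\neq0$.

\vv
{\bf Lemma 4.} {\em A word $q\neq0$ has length six or nine.}

Proof. Write $D_q=P-N$, where $P$ and $N$ collect the curves with coefficient
$+1$ and $-1$. An effective divisor $G\sim D_q$ would have intersection number
$-3$ with each curve in $P$, and so would contain $P$. Then $(G-P)+N$ would be
effective, nonzero and linearly equivalent to $0$, which is absurd. So
$\OO_X(D_q)$ has no nonzero section. The same holds for
$\OO_X(-D_q)=\OO_X(D_{-q})$.

Let $M$ be a line bundle with $M^{\otimes3}=\OO_X(D_q)$. It follows that
$h^0(M)=0$ and $h^2(M)=h^0(M^{-1})=0$. Since $D_q^2=-6|q|$, Riemann--Roch reads
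$$-h^1(M)=2+\frac{D_q^2}{18}=2-\frac{|q|}3.$$
Thus $|q|=6+3h^1(M)$, and of course $|q|\leq9$. \eop

\vv
{\em Claim. Some word has length nine.}

Proof. By lemma 3 we can choose a subspace of $Q$ with $27$ elements. Each
coordinate is a linear form on it, so it is nonzero on exactly $0$ or $18$ of
these words. The sum of their lengths is therefore divisible by $9$. If none
had length nine, then by lemma 4 this sum would be $26\cdot6=156$, which is
not divisible by $9$. \eop

\vv
Now take a word $q$ of length nine. Put $(a_i,a_i')=(1,2)$ if $q_i=1$, and
$(a_i,a_i')=(2,1)$ if $q_i=-1$. Then $\sum(a_iE_i+a_i'E_i')$ differs from $D_q$
by three times a divisor, so its class lies in $3\cdot\Pic(X)$. This is a).
By lemmas 1 and 2 it implies b), and the theorem is proved.

\section{The equivalence of the two assertions}

In [B] assertions a) and b) are presented as equivalent. Both have been proved
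above. For completeness, here is the standard way to recover the divisor in a)
from a given cover as in b).

The cover defines a class in the first group of the exact sequence
$$H^1(X^0,\F_3)\to H^2(X,X^0;\F_3)\to H^2(X,\F_3)=L/3L.$$
The $18$ curves form a basis of the middle group. The image of our class there
is $\sum(a_iE_i+a_i'E_i')$, where $a_i,a_i'\in\{0,1,2\}$ are the monodromies
around the curves. By exactness this divisor is divisible by $3$ in $L$, hence
in $\Pic(X)$. Intersecting it with $E_i$ gives $a_i+a_i'\equiv0$ mod $3$. If
$a_i=a_i'=0$, the cover of $X^0$ would extend without branching over a simply
connected neighbourhood of $E_i\cup E_i'$, and $e_i$ would not be a branch
point. So $(a_i,a_i')=(1,2)$ or $(2,1)$ for every $i$.

\section{References}

\noindent
[B] Barth, W.: $K3$ surfaces with nine cusps. Geom. Dedicata 72, 171--178
(1998), arXiv:alg-geom/9709031

\noindent
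[BPV] Barth, W., Peters, C., Van de Ven, A.: Compact complex surfaces.
Ergebnisse der Math. (3), 4, Springer (1984)

\noindent
[BR] Barth, W., Rams, S.: Cusps and codes. arXiv:math/0403018 (2004)

\noindent
[Be] Beauville, A.: Sur le nombre maximum de points doubles d'une surface dans
$\mathbb{P}^3$ ($\mu(5)=31$). In: Algebraic Geometry, Angers 1979, Sijthoff \&
Noordhoff, 207--215 (1980)

\noindent
[KS1] Katsura, T., Sch\"utt, M.: $K3$ surfaces with 9 cusps in characteristic
$p$. arXiv:1902.01579 (2019)

\noindent
[KS2] Katsura, T., Sch\"utt, M.: The 3-divisibility of divisors on $K3$
surfaces in characteristic 3. arXiv:2604.25227 (2026)

\noindent
[KT] Kobayashi, R., Todorov, A.: Polarized period map for generalized $K3$
surfaces and the moduli of Einstein metrics. Tohoku Math. J. 39, 341--363
(1987)

\noindent
[N] Nikulin, V.V.: On Kummer surfaces. Math. USSR Izv. 9, 261--275 (1975)

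\noindent
[S] Sch\"utt, M.: Divisibilities among nodal curves. arXiv:1706.00570 (2017)

\end{document}
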